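\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tP}{\widetilde\Phi}
\newcommand{\bl}{\bar\ell}
\newcommand{\bk}{\bar k}
\newcommand{\cL}{{\cal L}}

\begin{document}

\begin{center}
{\large\bf Supersymmetric left-right model and superpotentials\\ with only neutral vacua}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm
\begin{center}
\underline{Abstract}
\end{center}
{\small
We find superpotentials of the supersymmetric left-right model whose vacua are exactly the electrically neutral ones, with $\kappa_1,\kappa_2,v_L,v_R$ left free. With $n$ bidoublets, the lowest degree that achieves this near the origin is six for $n\le4$ and eight for $n\ge5$. Degree six for $n=1$, and degree eight for every $n$, achieve it on all of field space.
}
\newpage

In left-right models \cite{lr} the electroweak group is reached, and then broken, in the steps
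\begin{equation}
G=SU(2)_L\times SU(2)_R\times U(1)_{B-L}
\ \xrightarrow{\langle\Delta_R\rangle}\ SU(2)_L\times U(1)_Y
\ \xrightarrow{\langle\Phi\rangle}\ U(1)_{em}.
\end{equation}
With exact supersymmetry the scalar potential is a sum of squares of $F$-terms and $D$-terms, and a vacuum is a configuration at which all of them vanish. Such vacua need not preserve $Q=T_{3L}+T_{3R}+(B-L)/2$. Whether they do depends on the superpotential $W$.

We look for a $W$ that removes every charge-breaking vacuum and keeps every neutral one. We first fix the Higgs fields and list the operators that leave the neutral VEVs free. Next we exhibit a charge-breaking direction that operators of low degree cannot lift. Finally we construct superpotentials that reach the resulting bounds. The analysis is classical, and squarks and sleptons are set to zero.

The anomaly-free Higgs sector has four triplets and $n\ge1$ bidoublets,
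\begin{gather*}
B=\Delta_L=(3,1,-2),\qquad C=\Delta_R=(1,3,2),\qquad \Phi_i=(2,2,0),\\
A=\bar\Delta_L=(3,1,2),\qquad D=\bar\Delta_R=(1,3,-2).
\end{gather*}
Each is a $2\times2$ matrix. The triplets are traceless and transform by conjugation, while $\Phi_i\to g_L\Phi_i g_R^{-1}$. The adjugate $\tP_i$ transforms as $g_R\tP_i g_L^{-1}$ and obeys $\Phi_i\tP_i=\det\Phi_i$. In terms of matrix units $E_{rs}$, the VEVs with $Q=0$ form the linear space $N$ given by
\begin{equation}\label{vev}
\Phi_i=\begin{pmatrix}\kappa_{1i}&0\\0&\kappa_{2i}\end{pmatrix},\quad
A=\bar v_LE_{21},\quad B=v_LE_{12},\quad C=v_RE_{21},\quad D=\bar v_RE_{12}.
\end{equation}
On $N$ the $D$-terms require only
\begin{equation}
|\bar v_L|^2-|v_L|^2=|\bar v_R|^2-|v_R|^2=\tfrac12\sum_i\left(|\kappa_{1i}|^2-|\kappa_{2i}|^2\right).
\end{equation}
Whenever the right side is non-negative, these equations fix $|\bar v_L|$ and $|\bar v_R|$ and leave the other VEVs arbitrary.

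The vacuum of this model has been studied often. Kuchimanchi and Mohapatra found that charge-breaking minima obstruct its simplest version \cite{km}. Isolated neutral vacua were then obtained with extra triplets \cite{abs} or with quartic operators \cite{ams,amrs}, the bidoublet VEVs being set to zero at the high scale. Loop effects offer another remedy \cite{bm,bfkp}. Invariant theory has been used to find the vacua of a given $W$ \cite{lt,he}, and to build a $W$ that lifts all flat directions \cite{dotti}.

The inverse question is due to Brahmachari \cite{bb}: can the matrix form of the VEVs determine a potential that allows all values of $\kappa_1,\kappa_2,v_L,v_R$, and which terms may it contain? He treated the Cayley--Hamilton equations of the VEVs as $F$-terms of a cubic $W$, and concluded that $\kappa_1$ or $\kappa_2$ must vanish. The terms $\phi^3$ and $\Delta^2$ used there are not gauge invariant, so the question stays open for invariant superpotentials of higher degree. We know of no later treatment of it.

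To make it precise, call a configuration \emph{neutral} if its orbit under the complexified group $G^c$ meets $N$. A gauge invariant polynomial $W$ is a \emph{global solution} if its vacua are exactly the $D$-flat neutral configurations. It is a \emph{local solution} if this holds in some ball about the origin. When operators of degree $r$ carry a factor $M^{3-r}$, the radius of that ball is proportional to $M$. The local notion is therefore the one suited to an effective theory with cutoff $M$. We set $M=1$.

Three standard facts will be used. In them $\cL$ is a finite-dimensional space of polynomials, and \emph{generic} means outside a proper algebraic subset of $\cL$.
\begin{itemize}
\item[(T1)] A $G^c$ orbit contains a $D$-flat point if and only if it is closed. Its $D$-flat points are then its points of least norm, and they form one $G$ orbit \cite{kn,lt}.
\item[(T2)] For generic $W\in\cL$, every point with $W=0$ and $\nabla W=0$ is a common zero of $\cL$ (Bertini's theorem). Any polynomial takes only finitely many values on the set where its gradient vanishes \cite{hart}.
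\item[(T3)] Let $Y$ be an algebraic family of configurations, at each point of which the gradients of the elements of $\cL$ span at least $r$ dimensions. For generic $W\in\cL$, the $F$-flat points of $Y$ form a set of dimension at most $\dim Y-r$, which is empty if this number is negative. This holds because the pairs $(z,W)$ with $\nabla W(z)=0$ form a set of dimension at most $\dim Y+\dim\cL-r$.
\end{itemize}

On $N$ the off-diagonal $D$-terms vanish, since they carry electric charge. The diagonal ones vanish at a point of least norm in the closure of an orbit of the diagonal subgroup of $G^c$. By (T1), a neutral vacuum is thus an ordinary gauge transform of (\ref{vev}).

Call an invariant \emph{flat} if it vanishes on $N$. A flat $W$ has $\nabla W=0$ on $N$, because its derivatives across $N$ carry electric charge. (This is the principle of symmetric criticality \cite{palais}.) Conversely, every local solution is flat, up to a constant which we drop. Indeed, the weights of the coordinates of $N$ come in opposite pairs. A point of $N$ with no zero coordinate is therefore $G^c$-equivalent to a $D$-flat point of no larger norm. Hence $\nabla W=0$ on an open subset of $N$, and $W$ is constant on $N$.

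We now list the operators. For traceless matrices the Cayley--Hamilton theorem and its polarized form read
\begin{equation}\label{ch}
A^2=a,\quad B^2=b,\quad C^2=c,\quad D^2=d,\quad AB+BA=x,\quad CD+DC=y,
\end{equation}
where $a=\frac12\Tr A^2$, $x=\Tr AB$, and so on. The other singlets of $SU(2)_L\times SU(2)_R$ that we need are
\begin{equation}
\begin{aligned}
s_{ij}&=\Tr A\Phi_iC\tP_j, & t_{ij}&=\Tr B\Phi_iD\tP_j, & m_{ij}&=\tfrac12\Tr\Phi_i\tP_j,\\
p_{ij}&=\Tr A\Phi_iD\tP_j, & \bar p_{ij}&=\Tr B\Phi_iC\tP_j, & J_{ij}&=\Tr AB\Phi_iDC\tP_j,\\
\ell_{ij}&=\Tr A\Phi_i\tP_j, & \bl_{ij}&=\Tr B\Phi_i\tP_j, & h_{ij}&=\Tr A\Phi_iCD\tP_j,\\
k_{ij}&=\Tr C\tP_i\Phi_j, & \bk_{ij}&=\Tr D\tP_i\Phi_j. &&
\end{aligned}
\end{equation}
Here $s,t,p,\bar p,m$ are symmetric in $i,j$, and $\ell,\bl,k,\bk$ are antisymmetric. A statement such as $s=0$ refers to all components. The $B-L$ charge is $4$ for $a,c,s$ and $-4$ for $b,d,t$. It is $2$ for $\ell,k,h$ and $-2$ for $\bl,\bk$. All these charged singlets vanish on $N$. So does $J$, because $B\Phi_iD=0$ there. Every gauge invariant is even in the triplets and even in the bidoublets.

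Two substitutions will shorten the case analysis. \emph{Conjugation} is $A\leftrightarrow B$, $C\leftrightarrow D$. \emph{Reflection} is $A\leftrightarrow C$, $B\leftrightarrow D$, $\Phi_i\leftrightarrow\tP_i$. Both preserve neutrality and closedness of orbits. They send $J_{ij}$ to $J_{ji}$ and $J_{ij}$ respectively, as one sees by taking adjugates under the trace.

For $n=1$ the flat invariants can be found to all orders. By the first fundamental theorem for $SL_2$ \cite{weyl}, the singlets of $SU(2)_L\times SU(2)_R$ are polynomials in traces of words in $A,B,C,D,\Phi,\tP$. By (\ref{ch}), a word in $C,D$ reduces to a combination of $1,C,D,[C,D]$. Apart from $c,d,y,m$, we therefore need only traces of words in the traceless matrices
\[
A,\quad B,\quad C'=\Phi C\tP,\quad D'=\Phi D\tP,\quad E'=\Phi[C,D]\tP .
\]
Such traces are polynomials in the scalar products $(XY)=\Tr XY$ and the triple products $(XYZ)=\Tr XYZ$. Since $\tP\Phi=m$, a trace with several primed letters reduces to traces with at most one. This leaves
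\begin{equation}\label{even}
a,\ b,\ c,\ d,\ x,\ y,\ m,\ s,\ t,\ p,\ \bar p,\quad (ABE')=xym-2J,
\end{equation}
and the four singlets $(ABC')$, $(ABD')$, $(AE')$, $(BE')$.

These four are odd in the triplets, so they occur in pairs, and each pair is a polynomial in (\ref{even}). For two factors taken from the first two, this is the formula for a product of triple products as a determinant of scalar products. For two factors taken from the last two, it follows by reflection. For a mixed pair it follows from
\[
(XYZ)(XU)=(UYZ)(XX)+(XUZ)(XY)+(XYU)(XZ)
\]
with $U=E'$, $\{X,Y\}=\{A,B\}$ and $Z=C'$ or $D'$. Imposing $B-L=0$, we find that the gauge invariants are generated by $x,y,m,p,\bar p$ and the ten flat operators
\begin{equation}\label{ten}
ab,\quad ad,\quad cb,\quad cd,\qquad at,\quad bs,\quad ct,\quad ds,\quad J,\qquad st .
\end{equation}

On $N$ we have $x=v_L\bar v_L$, $y=v_R\bar v_R$, $m=\kappa_1\kappa_2$, $p=\bar v_L\bar v_R\kappa_1^2$ and $\bar p=v_Lv_R\kappa_2^2$. Four of these are independent. Their relations are therefore the multiples of the irreducible polynomial $p\bar p-xym^2$. Expanding $mJ=\Tr ABD'C'$ in scalar products gives, on all of field space,
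\begin{equation}
p\bar p-xym^2=st-2mJ .
\end{equation}
This proves the following.

\medskip\noindent{\bf Result 1.} {\it For one bidoublet, $W$ is $F$-flat for all the VEVs (\ref{vev}) if and only if, up to a constant, it is a combination of the ten operators (\ref{ten}) with gauge invariant polynomial coefficients.}
\medskip

We turn to lower bounds, for any $n$. Consider
\begin{equation}\label{bad}
A=B=\rho E_{21},\quad C=D=\rho E_{12},\quad \Phi_i=\varphi_iE_{11},\qquad \sum_i|\varphi_i|^2=4\rho^2>0 .
\end{equation}
This configuration is $D$-flat and can be made arbitrarily small. It is not neutral, because $s_{ij}=t_{ij}=\rho^2\varphi_i\varphi_j$ and so the flat invariant $st$ does not vanish.

Split a flat $W$ into pieces that are homogeneous in each triplet and in the bidoublets. Each piece is flat. Let a piece have degrees $(\alpha,\beta,\mu)$ in the left triplets, right triplets and bidoublets, so that $\alpha+\beta$ is even. The non-zero entries in (\ref{bad}) have $(T_{3L},T_{3R})=(-1,0)$, $(0,1)$ and $(\frac12,-\frac12)$. Conservation of $T_{3L}$ and $T_{3R}$ then restricts the first derivatives at (\ref{bad}):
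\begin{itemize}
\item a non-zero derivative along a left triplet needs $\beta=\mu/2$ and $\alpha-\beta\in\{0,2\}$;
\item along a right triplet it needs $\alpha=\mu/2$ and $\beta-\alpha\in\{0,2\}$;
\item along a bidoublet it needs $\alpha=\beta\in\{\mu/2,\ \mu/2-1\}$.
\end{itemize}
Below degree eight this leaves
\[
(2,0,0),\ (0,2,0);\qquad (0,0,2),\ (1,1,2),\ (1,1,4);\qquad (3,1,2),\ (1,3,2).
\]

The first two types are $x$ and $y$, which are not flat. A piece of the next three types depends only on $(A,D,\Phi)$ or only on $(B,C,\Phi)$. Deleting the other two triplets from (\ref{bad}) gives a neutral configuration, so the gradient of such a piece vanishes.

A piece of type $(3,1,2)$ is $AABD\Phi_i\Phi_j$ or its conjugate. The product $AAB$ contains no singlet, so $\Phi_i\Phi_j$ must be in the $(3,3)$. The only triplets in $AAB$ are $aB$ and $xA$. This gives $at_{ij}$ and $xp_{ij}$, and the $xp_{ij}$ with $i\le j$ are linearly independent on $N$. The type $(1,3,2)$ follows by reflection. Thus the only flat terms of degree below eight that can lift (\ref{bad}) are
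\begin{equation}\label{four}
\sum_{ij}\left(Q_1^{ij}\,at_{ij}+Q_2^{ij}\,bs_{ij}+Q_3^{ij}\,ct_{ij}+Q_4^{ij}\,ds_{ij}\right).
\end{equation}
Since $a=b=c=d=0$ at (\ref{bad}), their gradient vanishes when the four quadratic forms $Q_r(\varphi)=\sum Q_r^{ij}\varphi_i\varphi_j$ vanish. Four quadratic forms in $n\ge5$ complex variables always have a non-zero common root. We conclude:

\medskip\noindent{\bf Result 2.} {\it No local solution has degree below six. For $n\ge5$ no local solution has degree below eight.}
\medskip

The constructions rest on two lemmas. Let $S$ be the linear span of the $\Phi_i$. We give $2\times2$ matrices the non-degenerate scalar product $\langle X,Y\rangle=\frac12\Tr X\widetilde Y$, so that $m_{ij}=\langle\Phi_i,\Phi_j\rangle$. From now on gauge transformations are taken in $G^c$, and $e_1,e_2$ are the standard column vectors.

\medskip\noindent{\bf Lemma 1.} {\it A configuration with closed orbit and ${\rm rank}\,m\le2$ is neutral if $b,d,t,\bl,\bk$ all vanish. By conjugation, the same holds if $a,c,s,\ell,k$ all vanish.}
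\medskip

\noindent{\it Proof.} The matrices $B,D$ are nilpotent, so we may take both proportional to $E_{12}$. We show that the $\Phi_i$ can also be made upper triangular.

If $B,D\ne0$, then $t_{ii}\propto(\Phi_i)_{21}^2$, and they already are. If $B=0$ and $D\ne0$, then $\bk_{ij}\propto\det(\Phi_ie_1,\Phi_je_1)$. The first columns are thus parallel, and a left transformation aligns them with $e_1$. If $D=0$ and $B\ne0$, then $\bl=0$ makes the second rows parallel, and a right transformation suffices. If $B=D=0$, note that $S^\perp$ contains a non-zero null vector. Either $S\cap S^\perp\ne0$, or $\dim S\le2$ and $\dim S^\perp\ge2$. Transform this vector to a multiple of $E_{12}$. The matrices orthogonal to it are the upper triangular ones.

Every non-zero entry now has $Q\ge0$. The complexified $U(1)_{em}$ therefore scales the configuration to a limit in $N$. The orbit is closed, so it contains that limit. \hfill$\square$

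\medskip\noindent{\bf Lemma 2.} {\it If $a=c=0$, $\ell=k=0$ and $s\ne0$, there is a gauge in which}
\begin{equation}\label{frame}
A=A_0E_{21},\quad C=C_0E_{12},\quad \Phi_i={\rm diag}(\varphi_i,\psi_i),\qquad s_{ij}=A_0C_0\varphi_i\varphi_j .
\end{equation}
{\it By conjugation, the same holds with $B,D,t$ in place of $A,C,s$ if $b=d=0$, $\bl=\bk=0$ and $t\ne0$.}
\medskip

\noindent{\it Proof.} Bring $A$ and $C$ to the stated form and put $\varphi_i=(\Phi_i)_{11}$. Then $s$ is as stated, so $\varphi\ne0$. The condition $\ell=0$ says that the first rows are parallel, and $k=0$ says the same of the first columns. Hence $(\Phi_i)_{12}$ and $(\Phi_i)_{21}$ are fixed multiples of $\varphi_i$. They are removed by the unipotent transformations that commute with $C$ and with $A$. \hfill$\square$
\medskip

Let $\cL_6$ be the space spanned by the following flat operators, with all values of the indices:
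\begin{equation}\label{L6}
ab,\ ad,\ cb,\ cd;\quad at,\ bs,\ ct,\ ds;\quad J;\quad \ell\bl,\ \ell\bk,\ k\bl,\ k\bk;\quad
\text{$3\times3$ minors of }m .
\end{equation}
The first four are the quartic operators with couplings $b,d_1,d_2$ in Ref.~\cite{ams}. The rest have degree six. The minors are quadratic in the $\Phi_i\wedge\Phi_j\wedge\Phi_{j'}$, so their gradients vanish where $\dim S\le2$. The space $\cL_6$ is preserved by conjugation, by reflection, and by changes of basis among the $\Phi_i$.

We classify the common zeros of $\cL_6$ that have closed orbit and are not neutral. By Lemma 1, neither $(a,c,s,\ell,k)$ nor $(b,d,t,\bl,\bk)$ vanishes at such a point. The products $\ell\bl,\dots,k\bk$ do vanish, so after conjugation we may assume $\ell=k=0$. Then $(a,c,s)\ne0$, which forces $b=d=0$.

Suppose $t\ne0$. Then $a=c=0$ and $s\ne0$, so all four triplets have rank one. Write each as $X=\xi_X\eta_X^T$. Then
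\[
J_{ij}=(\eta_A^T\xi_B)\,(\eta_B^T\Phi_i\xi_D)\,(\eta_D^T\xi_C)\,(\eta_C^T\tP_j\xi_A).
\]
The second factor is non-zero when $t_{ii}\ne0$, and the fourth when $s_{jj}\ne0$. Such $i,j$ exist because $s$ and $t$ are symmetric of rank one. So $J=0$ gives $AB=0$ or $DC=0$. After reflection we have $AB=0$, that is, $B\propto A$.

Suppose instead $t=0$, so that $(\bl,\bk)\ne0$. If $B$ and $D$ were both non-zero, the $\Phi_i$ would be upper triangular as in Lemma 1, and $\bl,\bk$ would vanish. After reflection we therefore have $B=0$ and $\bk\ne0$.

Three cases remain, all with $\ell=k=0$ and $b=d=0$:
\begin{itemize}
\item[(I)] $a=c=0$, $s\ne0$, $t\ne0$ and $B\propto A$;
\item[(II)] $a=c=0$, $s\ne0$, $B=0$ and $\bk\ne0$;
\item[(III)] $(a,c)\ne0$, $B=0$ and $\bk\ne0$.
\end{itemize}
We now test each for $F$-flatness, with $W$ generic in $\cL_6$. A dot denotes a first variation.

In case (I) use the gauge (\ref{frame}), with $B=B_0E_{21}$. Then $t_{ij}=B_0D_{12}\varphi_i\varphi_j$, so $D_{12}\ne0$. Also $\bl=0$. Write $W$ as (\ref{four}) plus $\sum Q_5^{ij}J_{ij}$ plus the remaining terms. Under a variation of the triplets, the remaining terms contribute only through $\dot\ell\,\bk$ and $\dot k\,\bk$. We make four variations.
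\begin{itemize}
\item Varying $D$ leaves $J=0$, since $AB=0$. This gives $Q_4(\varphi)=0$.
\item For $\dot C=E_{21}$ we have $\dot c\ne0$ and $\dot k=\dot J=0$. This gives $Q_3(\varphi)=0$.
\item For $\dot A=E_{12}$ we have $\dot a\ne0$, $\dot\ell=0$ and $\dot J\propto(DC)_{11}=0$. This gives $Q_1(\varphi)=0$.
\item For $\dot B={\rm diag}(1,-1)$ we have $\dot b=0$ and $\dot J_{ij}=A_0C_0D_{11}\varphi_i\varphi_j$. This gives $D_{11}Q_5(\varphi)=0$.
\end{itemize}
If $D_{11}=0$, then $d=0$ implies $D_{21}=0$ and hence $DC=0$. A general variation of $B$ then gives $Q_2(\varphi)=0$. So $\varphi\ne0$ is a common root of $Q_1,Q_3,Q_4$ and one of $Q_2,Q_5$. Four generic quadratic forms in $n\le4$ variables have no such root. Case (I) is therefore excluded for $n\le4$.

In case (II) use (\ref{frame}) again. Now $\bk=D_{11}\,\psi\wedge\varphi\ne0$. Only the terms $\ell\bk$ and $k\bk$ contribute to the derivatives along the bidoublets. Their couplings are two bilinear forms $\omega,\omega'$ on $\Lambda^2\mathbb C^n$. For $\dot\Phi_i=\eta_iE_{12}$ we have $\dot\ell\propto\eta\wedge\varphi$ and $\dot k=0$. For $\dot\Phi_i=\eta_iE_{21}$ the roles are reversed. Thus $F$-flatness requires
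\[
\omega(\eta\wedge\varphi,\psi\wedge\varphi)=\omega'(\eta\wedge\varphi,\psi\wedge\varphi)=0\qquad\text{for all }\eta\in\mathbb C^n .
\]
These are $2n-2$ independent linear conditions on the couplings. They depend only on the line through $\varphi$ and the plane through $\varphi,\psi$, which have $2n-3$ parameters. The count in (T3) excludes case (II) for generic couplings.

In case (III), $A$ or $C$ is invertible. The condition $\ell=0$ says $AS\subset S^\perp$, and $k=0$ says $SC\subset S^\perp$. Hence $\dim S\le2$. Take $D\propto E_{12}$. Since $\bk\ne0$, the first columns $u_i$ of the $\Phi_i$ span $\mathbb C^2$. The second columns are therefore $gu_i$, for a single matrix $g$. A right unipotent transformation makes $g$ traceless. After one of finitely many relabellings, the remaining gauge freedom lets us set $D=E_{12}$, $u_1=e_1$ and $u_2=e_2$. In this gauge
\[
\ell_{12}=-\Tr Ag,\qquad (\tP_1\Phi_2)_{21}=1,\qquad m_{ij}=\det(u_i,gu_j).
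\]
So $k=0$ is one linear condition on $C$. If $g\ne0$, then $\ell=0$ is one linear condition on $A$, and $m\ne0$. Counting the parameters in $u_3,\dots,u_n$, $g$, $A$ and $C$, we get a family of dimension $2n+3$ for $g\ne0$ and one of dimension $2n+1$ for $g=0$.

To count gradients at a point of these families, change basis so that $\Phi_j=0$ for $j\ge3$. The following gradients are linearly independent.
\begin{itemize}
\item The operators $at_{ij}$ or $ct_{ij}$ give three along $B$, because the $\Phi_iD\tP_j$ with $i,j\le2$ have traceless parts that span all traceless matrices.
\item The operator $ad$ or $cd$ gives one along $D$.
\item The operators $\ell_{ij}\bk_{12}$ (if $a\ne0$) or $k_{ij}\bk_{12}$ (if $c\ne0$), with $i\le2<j$, give $2(n-2)$ along $\Phi_3,\dots,\Phi_n$.
\item The operator $k_{12}\bk_{12}$ gives one with a component along $C$ and none along $A$.
\item If $g\ne0$, the operator $\ell_{12}\bk_{12}$ gives one with a component along $A$.
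\end{itemize}
The total is $2n+2$ for $g\ne0$ and $2n+1$ for $g=0$. By (T3), the $F$-flat points form sets of dimension at most one and zero respectively.

These sets are invariant under $(A,C)\to(\lambda A,\lambda C)$ with $\lambda\ne0$. Indeed, on our families $\partial W/\partial B$ and $\partial W/\partial D$ are homogeneous of degree two in $(A,C)$. The other derivatives come only from $\ell\bk$ and $k\bk$, and each is homogeneous as well. So there is no $F$-flat point with $g=0$, and those with $g\ne0$ lie on finitely many orbits of this scaling. On them the gauge invariant $m$ takes finitely many values, none of which is zero. The vacua of case (III) therefore stay outside some ball about the origin.

For $n\le4$, (T2) now shows that every other non-neutral vacuum has $W\ne0$. Only finitely many values of $W$ occur at vacua, and $W(0)=0$. These vacua therefore also stay outside some ball. For $n=1$ more is true. Cases (II) and (III) do not arise, since $\bk=0$. Moreover $W$ is homogeneous of degree four in the triplets, so Euler's relation gives $W=0$ at every vacuum. We have proved:

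\medskip\noindent{\bf Result 3.} {\it For $n\le4$ a generic $W\in\cL_6$ is a local solution. For $n=1$ and generic $\lambda_1,\dots,\lambda_9$, the superpotential}
\begin{equation}\label{W}
W=\lambda_1ab+\lambda_2ad+\lambda_3cb+\lambda_4cd+\lambda_5at+\lambda_6bs+\lambda_7ct+\lambda_8ds+\lambda_9J
\end{equation}
{\it is a global solution.}
\medskip

For arbitrary $n$, let $\cL_8$ be the space of all flat invariants that are homogeneous of degree eight, and take $W$ generic in $\cL_8$. By Euler's relation and (T2), every vacuum is a common zero of $\cL_8$. Suppose that some vacuum is not neutral.

The four quartic operators in (\ref{L6}) vanish there, because their squares lie in $\cL_8$. The vacuum cannot belong to cases (I)--(III) or their images under conjugation and reflection, since in each case an element of $\cL_8$ is non-zero. In case (I) this element is $st$. In case (II) it is $h\bk$, because $h_{ij}=-A_0C_0D_{11}\varphi_i\varphi_j$. In case (III) it is $a\bk^2$ or $c\bk^2$.

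Hence some operator $F$ of degree six in (\ref{L6}) is non-zero at the vacuum. The products $Fx$, $Fy$ and $Fm_{ij}$ lie in $\cL_8$. It follows that $x=y=0$ and $m=0$. It also follows that $\nabla x$, $\nabla y$ and $\nabla m_{ij}$ are among the gradients of elements of $\cL_8$ at this point. Since $W$ is homogeneous, we may rescale all fields together when fixing the gauge. There are two possibilities.

First, suppose $(\ell,k)\ne0$ and $(\bl,\bk)\ne0$. The vanishing of $a\bl^2$, $b\ell^2$ and the similar products gives $a=b=c=d=0$. The space $S$ is a null plane, so its matrices have a common image or a common kernel. After reflection, $\Phi_i=e_1w_i^T$ with the $w_i$ spanning $\mathbb C^2$. Then $k=\bk=0$, $\ell\propto A_{21}$ and $\bl\propto B_{21}$, so $A_{21}B_{21}\ne0$. Two nilpotent matrices whose product is traceless are linearly dependent. This applies to $A,B$ and to $C,D$.

A left unipotent transformation that fixes the $\Phi_i$ makes $A$ and $B$ multiples of $E_{21}$. After relabelling, the remaining gauge freedom and the rescaling let us set $A=B=E_{21}$, $w_1=e_1$ and $w_2=e_2$. There remain $2n-4$ parameters in the other $w_i$ and three in $(C,D)$, making $2n-1$. In a basis with $\Phi_j=0$ for $j\ge3$, the gradients of $m_{11},m_{12},m_{22}$ and of $m_{1j},m_{2j}$ with $j\ge3$ are independent. Together with $\nabla x$ they span $2n$ dimensions. By (T3) no such vacuum exists.

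Otherwise $F$ is one of $at,bs,ct,ds,J$. If the first four all vanish, then so does $J$. Indeed, $(a,c)\ne0$ then gives $b=d=0$ and $t=0$, hence $B\Phi_iD=0$. The case $(b,d)\ne0$ follows by conjugation. If $a=b=c=d=0$, then $x=0$ gives $AB=0$. After conjugation we may thus assume $(a,c)\ne0$ and $t\ne0$.

The vanishing of $\cL_8$ now gives $b=d=0$, $\bl=\bk=0$ and $s=0$. By Lemma 2 we may take $B\propto E_{21}$, $D\propto E_{12}$ and $\Phi_i={\rm diag}(\varphi_i,\psi_i)$ with $\varphi\ne0$. The conditions $m=0$, $x=0$, $y=0$ and $s=0$ become
\[
\psi=0,\qquad A_{12}=0,\qquad C_{21}=0,\qquad A_{21}C_{12}=0 .
\]
Since $(a,c)=(A_{11}^2,C_{11}^2)$, one of $A_{11},C_{11}$ is non-zero. The three diagonal gauge transformations and the rescaling act with independent weights on that entry, on $B_{21}$, on $D_{12}$ and on a non-zero $\varphi_i$. We set all four equal to one, which leaves $(n-1)+1+1=n+1$ parameters. The gradients of $m_{ij}$ span $n$ dimensions, along the $\psi_j$. With $\nabla x$ and $\nabla y$ the total is $n+2$. By (T3) this vacuum does not exist either. So a generic $W\in\cL_8$ is a global solution, and with Results 2 and 3 we obtain our main result.

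\medskip\noindent{\bf Result 4.} {\it For every $n$, a generic flat homogeneous superpotential of degree eight is a global solution. The least degree of a local solution is six for $n\le4$ and eight for $n\ge5$. The least degree of a global solution is six for $n=1$ and eight for $n\ge5$.}
\medskip

For $n=2,3,4$ we have not decided whether the least degree of a global solution is six or eight.

A few consequences are immediate. Parity acts on the couplings in $\cL_6$ or $\cL_8$ as conjugation, reflection and complex conjugation combined. The couplings that it fixes form a real form of that space, and a real form lies in no proper complex algebraic subset. Our solutions can therefore be chosen parity symmetric.

They can also be made renormalizable by adding heavy fields in the usual way. One replaces a product $XY$ by a new field $Z$ and adds $\bar Z(Z-XY)$ to $W$. The $F$-terms fix $Z$ and $\bar Z$ as covariant functions of the old fields, so the vacua and their unbroken groups do not change. Repeating this step gives a cubic $W$.

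Ref.~\cite{bb} uses the smaller spectrum $\Delta_L,\Delta_R,\Phi$, which corresponds to $n=1$ and $A=D=0$. The invariants are then generated by $m$, $\bar p$ and $bc$, and the first two are independent on $N$. The flat invariants are thus the multiples of $bc$. At a vacuum of
\begin{equation}
W=\Tr\Delta_L^2\ \Tr\Delta_R^2
\end{equation}
Euler's relation gives $b=0$ or $c=0$, so the vacuum is neutral by Lemma 1. This single term is a global solution. The $D$-terms of that spectrum force $|v_L|=|v_R|$, however, so the partner triplets are needed to separate the two scales.

To summarize, the form of the neutral VEVs does determine a superpotential whose vacua are exactly those VEVs, and neither $\kappa_1$ nor $\kappa_2$ has to vanish. For one bidoublet, the terms that may appear are generated by the ten operators (\ref{ten}), and the nine in (\ref{W}) suffice. With five or more bidoublets, degree eight is both necessary and sufficient. Flatness is a choice of couplings, which in particular excludes the mass terms $x$, $y$ and $m_{ij}$. Selecting one point among the neutral vacua is left to supersymmetry breaking, which we have not studied.

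\begin{thebibliography}{99}
\bibitem{lr} J.~C.~Pati and A.~Salam, Phys. Rev. D {\bf 10}, 275 (1974); R.~N.~Mohapatra and J.~C.~Pati, Phys. Rev. D {\bf 11}, 566 (1975); G.~Senjanovi\'c and R.~N.~Mohapatra, Phys. Rev. D {\bf 12}, 1502 (1975).
\bibitem{km} R.~Kuchimanchi and R.~N.~Mohapatra, Phys. Rev. D {\bf 48}, 4352 (1993).
\bibitem{abs} C.~S.~Aulakh, K.~Benakli and G.~Senjanovi\'c, Phys. Rev. Lett. {\bf 79}, 2188 (1997).
\bibitem{ams} C.~S.~Aulakh, A.~Melfo and G.~Senjanovi\'c, hep-ph/9707256.
\bibitem{amrs} C.~S.~Aulakh, A.~Melfo, A.~Ra\v sin and G.~Senjanovi\'c, hep-ph/9712551.
\bibitem{bm} K.~S.~Babu and R.~N.~Mohapatra, Phys. Lett. B {\bf 668}, 404 (2008).
\bibitem{bfkp} L.~Basso, B.~Fuks, M.~E.~Krauss and W.~Porod, arXiv:1503.08211.
\bibitem{lt} M.~A.~Luty and W.~Taylor, Phys. Rev. D {\bf 53}, 3399 (1996).
\bibitem{he} Y.-H.~He, V.~Jejjala, B.~D.~Nelson, H.~Schenck and M.~Stillman, arXiv:2506.13868.
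\bibitem{dotti} G.~Dotti, hep-th/0006188.
\bibitem{bb} B.~Brahmachari, {\it Supersymmetric left-right model and scalar potential}, preprint IUHET-423 (2000).
\bibitem{kn} G.~Kempf and L.~Ness, Lecture Notes in Math. {\bf 732}, 233 (1979).
\bibitem{hart} R.~Hartshorne, {\it Algebraic Geometry} (Springer, 1977), Chapter III, Section 10.
\bibitem{palais} R.~S.~Palais, Commun. Math. Phys. {\bf 69}, 19 (1979).
\bibitem{weyl} H.~Weyl, {\it The Classical Groups} (Princeton University Press, 1939).
\end{thebibliography}

\end{document}
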